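\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=29mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\sZ}{{}^*\mathbb Z}\newcommand{\one}{\mathbf 1}
\newcommand{\Mean}{\mathbb M}\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\st}{st}\DeclareMathOperator*{\Lim}{Lim}

\begin{document}
\title[Sharp and linear covering bounds]{Sharp bounds for disjoint progressions and linear bounds in the Crittenden--Vanden Eynden conjecture}
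\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crittenden and Vanden Eynden conjectured in 1972 that $k+s$ arithmetic
progressions with moduli at least $k$ cover all integers as soon as they
cover $2^{s+1}k$ consecutive integers. We prove the conjecture up to a
factor depending only on $s$: an interval of length $C(s)k$ suffices for
every $k$. The linear order in $k$ is optimal, and the same constant
works for multiple covers. The main step shows that such a system has a
number of distinct moduli bounded in terms of $s$ alone. We obtain the
conjectured constant $2^{s+1}$ for pairwise disjoint progressions, and
for arbitrary progressions when $s\le1$. The exact constant in general
remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, a progression is a residue class $a+m\Z$ with modulus $m\ge1$.

A finite union of progressions is periodic. Whether it is all of $\Z$ can
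therefore be read off from an interval whose length is the least common
multiple of the moduli. Much shorter intervals suffice. Confirming a
conjecture of Erd\H os, Crittenden and Vanden Eynden \cite{CV70} showed
that $n$ progressions which cover $2^n$ consecutive integers cover $\Z$.
They then conjectured \cite{CV72} that $2^n$ can be replaced by
$k2^{n-k+1}$ when all moduli are at least $k$, where $k\le n$. For fixed
$n-k$, this predicts that a bound exponential in $k$ can be replaced by
a linear one. We prove that prediction.

A \emph{system} is a list of progressions $A_i=a_i+m_i\Z$, $1\le i\le n$,
with repetitions allowed. It \emph{$r$-covers} a set if each element of
the set lies in at least $r$ of the $A_i$. It has \emph{type $(k,r,s)$} if
\[
 m_i\ge k\ \text{ for all }i,\qquad n=rk+s,
\]
where $k,r\ge1$ and $s\ge0$. At least $rk$ such progressions are needed
to $r$-cover $k$ consecutive integers, so we call $s$ the \emph{surplus}.
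Let $L_r(k,s)$ be the least $L$ such that every system of type $(k,r,s)$
which $r$-covers $L$ consecutive integers $r$-covers $\Z$. The conjecture is
\begin{equation}\label{conj}
 L_1(k,s)=2^{s+1}k.
\end{equation}

\subsection{Main results}
Table~\ref{tab:main} shows in which cases we reach the constant in
\eqref{conj} and in which we reach only the order in $k$.

\begin{table}[htbp]
\centering\small
\caption{Interval lengths that suffice for systems of type $(k,r,s)$.}
\label{tab:main}
\begin{tabular}{@{}llll@{}}
\toprule
Systems & Length & Order in $k$ & Constant\\\midrule
Pairwise disjoint, $r=1$ & $2^{s+1}k$ & Sharp & Sharp\\
Arbitrary, $s\le1$ & $2^{s+1}k$ & Sharp & Sharp\\
Arbitrary & $C(s)k$ & Sharp & Not determined\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Sharp bound for disjoint progressions]\label{main-disjoint}
If $k+s$ pairwise disjoint progressions with moduli at least $k$ cover
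$2^{s+1}k$ consecutive integers, then they cover $\Z$.
\end{theorem}

\begin{theorem}[Sharp bound in surplus at most one]\label{main-small}
For all $k,r\ge1$ we have $L_r(k,0)=2k$ and $L_r(k,1)=4k$.
\end{theorem}

The principal result places no restriction on the system.

\begin{theorem}[Linear bound]\label{main}
For every $s\ge0$ there is an integer $C(s)$ such that
\[
 2^{s+1}k\le L_r(k,s)\le C(s)\,k\qquad\text{for all }k,r\ge1.
\]
\end{theorem}

We know of no earlier bound that is linear in $k$ for arbitrary fixed
surplus, even for $r=1$. Theorem~\ref{main} falls short of \eqref{conj}
in its constant. The proof uses compactness and assigns no numerical
value to $C(s)$.

The linear bound is deduced from a structure theorem.

\begin{theorem}[Boundedly many moduli]\label{main-moduli}
For every $s\ge0$ there are integers $T(s)$ and $D(s)$ with the following
property. A system of type $(k,r,s)$ which $r$-covers $T(s)k$ consecutive
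integers has at most $D(s)$ distinct moduli.
\end{theorem}

Here the number of progressions is unbounded, and it may happen that none
of them has modulus $k$; see Example~\ref{ex:two}.

\subsection{Ideas of the proofs}
A sum of functions with periods $b_1,\dots,b_d$ is killed by the product
of the corresponding difference operators. This gives a recurrence of
length $b_1+\dots+b_d$, however large the least common multiple may be.
Once the number of moduli is bounded, and the few very large moduli are
set aside, the covering function satisfies a recurrence of length $O(k)$.
It carries information from a covered interval to the integer just
before it. Most of the work thus lies in Theorem~\ref{main-moduli}.

Write the integers in rows, placing $x+jk$ at position $x$ of row $j$.
A progression of modulus $k+\delta$ then consists of lines moving with
\emph{speed} $\delta$. In a covered region, at most $s$ lines pass any
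given position from one row to the next. We treat the speeds in
increasing order and, apart from boundedly many exceptions, prove two
statements about them.

The first is local. A line of speed $\delta$ forces a definite proportion
of the $s$ available crossings to be used by speeds comparable to
$\delta$. Only boundedly many dyadic ranges of speeds can therefore occur
near one position. Counting popular differences bounds the number of
speeds in each range.

The second statement is that a speed which occurs somewhere occurs
everywhere. By the local bound and the difference operators, the lines of
one speed locally form a periodic pattern of bounded complexity. The
densities of such patterns lie in a closed set of rational numbers, so
they cannot drift down to zero. Hence the local bound is a global one.

The two sharp theorems are independent of this argument. They follow from
a gap estimate for nonnegative sums of periodic functions and from a
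tiling by intervals, respectively.

\subsection{Earlier work and organisation}
The cases $k=1,2$ of \eqref{conj} are the theorem of \cite{CV70}. A short
proof is given by Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba
\cite{BBMST}, and Sun \cite{Sun95} obtained the bound $2^n$ for multiple
covers. Simpson treated $k=3$ in \cite{SimpsonThesis}. In \cite{Simpson}
he showed that if the conjecture fails for some $k$, then it fails with
$n$ below an explicit function of $k$. Those results fix $k$, whereas ours
are uniform in $k$. The bound $2^n$ for disjoint progressions with
distinct moduli was conjectured by Stein and proved by Selfridge; see
\cite{CV69}.

Several of our tools are known. Recurrences whose length is governed by
the sum of the periods are used by Sun \cite{Sun04} for periodic maps and
by Bie \cite[Proposition 5.1]{Bie} for Riemann--Roch corrections.
Lemma~\ref{decompose} is a version of the decomposition theorems of
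Laczkovich--R\'ev\'esz \cite{LR} and Gajda \cite{Gajda}.
Lemma~\ref{rational} is an elementary substitute for the quantitative
idempotent theorem of Green and Sanders \cite{GS}. Lemma~\ref{gap} is a
classical fact about measures with a spectral gap; compare Logan
\cite{Logan}, and Tan--Zhang \cite{TZ} for a recent application to
cyclotomic polynomials. We prove the forms that we need.

Section~\ref{prelim} collects these tools and the basic counting
identity. Section~\ref{sharp} proves Theorems~\ref{main-disjoint} and
\ref{main-small}. The local bound is established in Section~\ref{local}.
Section~\ref{global} globalises it and completes the proofs of
Theorems~\ref{main-moduli} and \ref{main}. The lower bounds are in
Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions and standard results}
For a system of type $(k,r,s)$, call $\delta_i=m_i-k$ the speed of $A_i$.
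Define
\[
 e=\sum_i\one_{A_i}-r,\qquad
 f_0=\sum_{\delta_i=0}\one_{A_i}-r,\qquad
 f_\delta=\sum_{\delta_i=\delta}\one_{A_i}\quad(\delta>0).
\]
The system $r$-covers exactly those sets on which $e\ge0$. The function
$f_\delta$ has period $k+\delta$, and hence
\begin{equation}\label{rows}
 e=\sum_{\delta\ge0}f_\delta,\qquad f_\delta(x+jk)=f_\delta(x-j\delta).
\end{equation}
Suppose a system $r$-covers $L$ consecutive integers but not $\Z$. By
periodicity there is a last integer before the interval at which $e<0$.
After a translation,
\begin{equation}\label{normal}
 e(0)<0,\qquad e\ge0\ \text{ on }[1,L].
\end{equation}

We write $\widehat\psi(\xi)=\int\psi(y)\exp(-2\pi iy\xi)\,dy$. Let $\psi$
be continuous and $O((1+|y|)^{-2})$, with $\widehat\psi$ compactly
supported. Poisson summation gives, for $m>0$,
\begin{equation}\label{poisson}
 \sum_{j\in\Z}\psi(y+jm)
 =\frac1m\sum_{l\in\Z}\widehat\psi(l/m)\exp(2\pi ily/m).
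\end{equation}

Fix a Schwartz function $K\ge0$ with $K(0)=1$ and with $\widehat K$
supported in $[-\frac12,\frac12]$. Fix also a free ultrafilter $\U$ on
$\N$. For a bounded real sequence put
\[
 \Mean_j\,\varphi(j)=\lim_{N\to\U}\frac1{N\widehat K(0)}
 \sum_{j\in\Z}K(j/N)\varphi(j).
\]
This functional is linear and positive, and $\Mean_j1=1$ by
\eqref{poisson}. It is translation invariant, because
$\sum_j|K((j+1)/N)-K(j/N)|$ is bounded in $N$. It vanishes on summable
sequences. The mean of a subset of $\Z$ is the mean of its indicator.
A property holds for \emph{most} $N$ if it holds on a member of $\U$.

\subsection{The counting identity}
Let $h(x)$ be the number of pairs $(i,a)$ with $a\in A_i$ and
$x-\delta_i<a\le x$.

\begin{lemma}\label{count}
The number of progressions missing $(x,x+k]$ is $h(x)$, and
\begin{equation}\label{identity}
 h(x)+\sum_{x<y\le x+k}e(y)=s.
\end{equation}
If $e\ge0$ on $(x,x+k]$, then for every integer $B\ge1$
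\begin{equation}\label{bounds}
 h(x)\le s,\qquad \sum_{x<y\le x+k}e(y)\le s,\qquad
 \sum_{\delta\ge B}\ \sum_{x-B<y\le x}f_\delta(y)\le s.
\end{equation}
\end{lemma}
\begin{proof}
Each $A_i$ has exactly one element in $(x-\delta_i,x+k]$. This gives the
first assertion, and summing over $i$ gives \eqref{identity}. The double
sum in \eqref{bounds} counts some of the pairs counted by $h(x)$.
\end{proof}

\subsection{Decomposition into periodic functions}
Write $\nabla_v\varphi(x)=\varphi(x+v)-\varphi(x)$. A sum of nonnegative
reals over an arbitrary set means the supremum of its finite subsums.

\begin{lemma}\label{decompose}
Let $X$ be a subset of an abelian group, and let $v_1,\dots,v_d$ satisfy
$X+v_l\subset X$. Suppose $X$ is covered by a family of subsets, called
windows, which is stable under translation by each $v_l$. For
$\varphi:X\to\R$ let $\|\varphi\|$ be the supremum of
$\sum_{x\in J}|\varphi(x)|$ over all windows $J$. If $\|\varphi\|<\infty$
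and $\nabla_{v_1}\cdots\nabla_{v_d}\varphi=0$, then
\[
 \varphi=p_1+\dots+p_d,\qquad \nabla_{v_l}p_l=0,\qquad
 \|p_l\|\le2^d\|\varphi\|.
\]
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $\Lim$ be a
Banach limit on $\N$, and put $p_1(x)=\Lim_t\varphi(x+tv_1)$. Then
$\nabla_{v_1}p_1=0$. Summing over finite subsets of a window gives
$\|p_1\|\le\|\varphi\|$. The function
$\psi=\nabla_{v_2}\cdots\nabla_{v_d}\varphi$ has period $v_1$, so
\[
 \nabla_{v_2}\cdots\nabla_{v_d}p_1(x)=\Lim_t\psi(x+tv_1)=\psi(x).
\]
Thus $\varphi-p_1$ is killed by $\nabla_{v_2}\cdots\nabla_{v_d}$. Its norm
is at most $2\|\varphi\|$, and the induction hypothesis applies.
\end{proof}

\subsection{Periodic functions of bounded mass}
Let $G$ be a torsion-free abelian group, and let $X$ be a coset of $G$ in
some abelian group. If $p:X\to\R$ has a period $b\in G\setminus\{0\}$, its
\emph{mass} for that period is the sum of $|p|$ over a set of
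representatives of $X/\Z b$.

\begin{lemma}\label{restrict}
Let $p_1,\dots,p_d$ be functions on $X$ with periods $b_l$ and finite
masses $\mu_l$, and let $a\in X$.
\begin{enumerate}[label=(\roman*)]
\item For $b\in G\setminus\{0\}$, the sequence $j\mapsto p_l(a+jb)$ is
either periodic with mass at most $\mu_l$, or has $\ell^1$-norm at most
$\mu_l$.
\item If $\sum_lp_l(a)>0$, there is a positive integer multiple $b$ of
some $b_l$ such that $\sum_lp_l(a+jb)$ has a positive limit as
$j\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $b$ and $b_l$ commensurable if $\Z b\cap\Z b_l\ne0$. In that case
$b$ has some finite order $q$ modulo $\Z b_l$. The sequence has period
$q$, and $q$ consecutive arguments lie in distinct cosets of $\Z b_l$.
In the other case all the arguments lie in distinct cosets. This proves (i).

For (ii), divide the periods into commensurability classes. The values
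$p_l(a)$ in one of the classes have positive sum. Let $b$ be a common
multiple of the periods in that class, with the required sign. Along
$a+\Z b$ the functions in this class are constant, and the others are
summable.
\end{proof}

\begin{lemma}\label{rational}
For every integer $M\ge1$ there is a closed set $\Omega_M\subset\R$,
consisting of rational numbers, with the following property. Suppose
$u:\Z\to\Z$ is the sum of at most $M$ real periodic sequences of mass at
most $M$ and one sequence of $\ell^1$-norm at most $M$. Then the average
of any $N$ consecutive values of $u$ is within $3M^2/N$ of $\Omega_M$.
\end{lemma}
\begin{proof}
Let $\omega(u)$ be the sum of the averages of the periodic summands. Over
any interval, the sum of each of them differs by at most $2M$ from its
average times the length. So an average of $N$ consecutive values of $u$
differs from $\omega(u)$ by at most $(2M^2+M)/N$. Let $\Omega_M$ be the
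closure of the set of all $\omega(u)$.

Suppose $\omega(u_\nu)\to\omega$. Pass to a subsequence along which the
number of summands is constant and each period is either constant or
tends to infinity. Let $P_\nu$ be the sum of the summands of constant
period. These sequences have a common period and are bounded by $M^2$,
so we may assume they converge to a periodic sequence $P$. The asymptotic
average of $|u_\nu-P_\nu|$ tends to zero, since a summand of period $q$
contributes at most $M/q$. Hence $P$ is integer valued and has average
$\omega$. In particular $\omega\in\Q$.
\end{proof}

\section{Sharp bounds}\label{sharp}

\subsection{Disjoint progressions}
\begin{lemma}\label{gap}
Let $u\ge0$ be a nonzero real linear combination of indicators of
progressions with moduli at most $M$. Then $u$ does not vanish at $M$
consecutive integers.
\end{lemma}
\begin{proof}
Consider
\[
 \psi(y)=\frac{\cos^2(\pi y/M)}{1-4y^2/M^2}
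 =\frac{\cos^2(\pi y/M)}2\left(\frac1{1-2y/M}+\frac1{1+2y/M}\right).
\]
It is integrable and entire of exponential type $2\pi/M$. By the
Paley--Wiener theorem, $\widehat\psi(\xi)=0$ for $|\xi|\ge1/M$. The two
terms on the right are odd about $M/2$ and $-M/2$, so also
$\widehat\psi(0)=0$. Now \eqref{poisson} gives
$\sum_{x\in\Z}u(x)\psi(x-z)=0$ for every real $z$.

If $u$ vanishes at $M$ consecutive integers, choose an irrational $z$
within $1/2$ of their midpoint. Every $x$ with $u(x)>0$ then has
$|x-z|>M/2$ and $\psi(x-z)<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-disjoint}]
Suppose the progressions do not cover $\Z$, and order them so that
$m_1\le\dots\le m_{k+s}$. Let $U_l$ be the complement of
$A_1\cup\dots\cup A_l$, and let $G_l$ be the largest difference between
consecutive elements of $U_l$. Since $k-1$ of the progressions cannot
cover $k$ consecutive integers, $G_{k-1}\le k$.

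If $m_l>G_{l-1}$, then $A_l$ does not contain two consecutive elements of
$U_{l-1}$, and so $G_l\le2G_{l-1}$. If $m_l\le G_{l-1}$, apply
Lemma~\ref{gap} to $\one_{U_l}=1-\sum_{i\le l}\one_{A_i}$. It gives
$G_l\le m_l\le G_{l-1}$. Therefore $G_{k+s}\le2^{s+1}k$, and any
$2^{s+1}k$ consecutive integers include an uncovered one.
\end{proof}

\subsection{Surplus at most one}
For $\delta_i>0$ and $a\in A_i$, call $[a,a+\delta_i)$ a \emph{block} of
$A_i$. Exactly $k$ integers separate successive blocks of one progression,
and $h(x)$ counts the blocks containing $x$.

\begin{proof}[Proof of Theorem~\ref{main-small}]
The lower bounds are given by Example~\ref{ex:lower}. For the upper
bounds assume \eqref{normal} with $L=2^{s+1}k$. Then
$f_0(jk)=f_0(0)<0$, so a block starts at every multiple of $k$ in $[1,L]$.
For $s=0$ this contradicts $h(k)\le0$.

Let $s=1$. Applying \eqref{identity} at $k$, $2k$ and $3k$ shows that
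$e=0$ on $(k,4k]$. Hence $h=1$ on $[k,3k]$, and the blocks tile that
interval. Let $k=b_0<b_1<\dots<b_p=2k$ be the starting points in $[k,2k]$.
A block starts at $y\in(2k,3k]$ precisely when a block has right endpoint
$y-k$. So the starting points in $[2k,3k]$ are $b_0+k,\dots,b_p+k$.

Put $\delta=b_1-k$. We claim that the block starting at $b_1$ has length
$\delta$. If $p=1$, it is $[2k,3k)$ and $\delta=k$. If $p\ge2$, the
successor of $[b_0,b_1)$ is $[b_1+k,b_2+k)$, and so $b_2-b_1=\delta$.
Thus $b_1=k+\delta$ lies in a progression of modulus $k+\delta$, and this
progression contains $0$. Exactly one block starts at $k$, so
$e(0)\ge f_0(0)+1=e(k)\ge0$. This contradicts \eqref{normal}.
\end{proof}

\section{Local bounds for the number of speeds}\label{local}

\subsection{Limit systems}
Fix $s$. Take a sequence of systems of types $(k_\nu,r_\nu,s)$ and form
its ultraproduct along a free ultrafilter. The parameters $k,r$, the
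residues and the speeds now lie in the ultrapower $\sZ$. By \L o\'s's
theorem, \eqref{rows} and Lemma~\ref{count} remain valid, and induction
is valid for internal sets; see \cite{Goldblatt}.

For positive $B\in\sZ$, let $O(B)$ be the subgroup of those $x$ with
$|x|\le CB$ for some ordinary integer $C$. For such $x$, the real number
$\st(x/B)$ is the standard part of $x/B$. Row numbers $j$, the parameter
$N$ and all constants are ordinary numbers, and ``finite'' has its
ordinary meaning.

Call the ultraproduct a \emph{limit system} if $e\ge0$ on $O(k)$. We work
with a limit system until the end of Section~\ref{persist-sec}. Then
\eqref{bounds} holds for every $x\in O(k)$. In particular $e$ and all
$f_\delta$ take ordinary integer values in $[-s,s]$ on $O(k)$.

A \emph{line} is a pair $(i,a)$ with $0<\delta_i\in O(k)$ and
$a\in A_i\cap O(k)$. Its position in row $j$ is $a+j\delta_i$. Thus, for
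$0<\delta\in O(k)$, the number of lines of speed $\delta$ at position $x$
in row $j$ is $f_\delta(x+jk)$. The line \emph{crosses $x$ in row $j$} if
$x-\delta_i<a+j\delta_i\le x$. Since $h(x+jk)\le s$,
\begin{equation}\label{cross}
 \text{at most $s$ lines cross a given $x\in O(k)$ in a given row.}
\end{equation}

\subsection{Exceptional speeds}
A redundant progression can have any speed. We first set aside the speeds
of lines which often run close to points where $e>0$.

A speed $\delta>0$ of the system is \emph{small} if $\st(\delta/k)=0$.
For a line $(i,a)$ of small speed $\delta$ put
\[
 \varepsilon(i,a)=\Mean_j\sum_{y\in O(\delta)}
 K\bigl(\st(y/\delta)\bigr)\,e(a+jm_i+y).
\]
The values of $e$ in the inner sum total at most $s$. By translation
invariance, $\varepsilon(i,a)$ depends only on $i$. A small speed is
\emph{exceptional} if some line of that speed has $\varepsilon>1/2$, and
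\emph{regular} otherwise. Since $K\ge0$ and $K(0)=1$, a line of regular
speed satisfies
\begin{equation}\label{regular}
 \Mean_j\,e(a+jm_i)\le\tfrac12.
\end{equation}

\begin{lemma}\label{exceptional}
The number of exceptional speeds is at most a constant $D_0(s)$.
\end{lemma}
\begin{proof}
Take finitely many lines $(i,a)$ of distinct small speeds, with
$0\le a<2k$, and fix $j$. All the points $a+jm_i+y$ in their inner sums
lie in $(jk-k,jk+3k]$, where $e$ has sum at most $4s$.

Consider one such point $x+jk$. If it equals $a+jm_i+y$ with
$y\in O(\delta_i)$ and $l=\lfloor y/\delta_i\rfloor$, then $(i,a)$ crosses
$x$ in row $j+l$. By \eqref{cross}, the total weight given to this point
by all our lines is at most $sC_K$, where
$C_K=\sum_{l\in\Z}\max_{[l,l+1]}K$. Therefore
$\sum\varepsilon(i,a)\le4s^2C_K$, and we may take
$D_0=\lceil8s^2C_K\rceil$.
\end{proof}

\subsection{The speeds near one position}
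A speed $\delta$ is \emph{persistent} if, for every $x_0\in O(k)$, the
function $f_\delta$ is nonzero somewhere on $x_0+O(\delta)$. The
induction on speeds uses the following hypothesis on a small speed $\Delta$:
\begin{equation}\label{H}
 \begin{gathered}
 \text{only finitely many speeds are less than $\Delta$,}\\
 \text{and the regular ones among them are persistent.}
 \end{gathered}
\end{equation}

Assume \eqref{H} and fix $x_0\in O(k)$. Put $X=x_0+O(\Delta)$, and let
$\PP=\PP(x_0,\Delta)$ be the set of positive speeds $\delta\in O(\Delta)$
for which $f_\delta$ is not identically zero on $X$. Every regular
$\delta\in\PP$ has a line $(i,a)$ with
\begin{equation}\label{near}
 a\in x_0+O(\delta).
\end{equation}
For $\delta<\Delta$ this is persistence. For $\delta\ge\Delta$ it holds
because $O(\delta)=O(\Delta)$.

For $1\le B\in O(\Delta)$ define, on $X\times\Z$,
\[
 W_B(x,j)=\sum_{\delta\ge B}f_\delta(x+jk),\qquad
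 V_B(x,j)=W_B(x,j)-e(x+jk).
\]
By \eqref{rows},
\begin{equation}\label{V}
 V_B(x,j)=-\sum_{v\in\{0\}\cup\PP,\ v<B}f_v(x-jv).
\end{equation}
Let $\|\cdot\|_B$ be the norm whose windows are the intervals of $B$
consecutive elements of $X$, or of one row of $X\times\Z$. By
\eqref{bounds}, $\|W_B\|_B\le s$ and $\|V_B\|_B\le2s$.

Suppose $\PP$ has a finite number $d$ of elements below $B$. Then $V_B$
is killed by the product of the $d+1$ operators $\nabla_{(v,1)}$, with
$v$ as in \eqref{V}. Lemma~\ref{decompose} gives functions $g_v:X\to\R$
such that
\begin{equation}\label{sparse}
 V_B(x,j)=\sum_{v\in\{0\}\cup\PP,\ v<B}g_v(x-jv),\qquad
 \|g_v\|_B\le2^{d+2}s.
\end{equation}
The functions $f_v$ in \eqref{V} need not have finite norm at the scale
$B$. This is the reason for replacing them by the $g_v$.

\begin{lemma}\label{one-range}
If $\PP$ has $d<\infty$ elements below $B$, then the number of regular
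speeds in $\PP\cap[B,2B)$ is bounded in terms of $d$ and $s$.
\end{lemma}
\begin{proof}
The constants $C$ and $\gamma>0$ in this proof depend only on $d$ and $s$.
Let $Z_v=\{z\in X:g_v(z)\ge1/(d+1)\}$. It has at most $C$ elements in any
window of length $B$. Put $Q=4d+4$. For $1\le b\le2QB$ define
\[
 \rho(v,b)=\lim_{N\to\U}\frac1N
 \sum_{\substack{z\in x_0+O(B)\\ z,\,z+b\in Z_v}}
 \left(1+\frac{|\st((z-x_0)/B)|}N\right)^{-2}.
\]
For a given $z$, at most $2QC$ values of $b$ have $z+b\in Z_v$. Hence
$\sum_b\rho(v,b)$ is bounded in terms of $d$ and $s$.

Let $\delta\in\PP\cap[B,2B)$ be regular, with a line $(i,a)$ as in
\eqref{near}. By \eqref{regular}, $V_B(a+j\delta,j)\ge1$ on a set of $j$
of mean at least $1/2$. By \eqref{sparse}, there is a $v$ for which
\[
 S=\{j\in\Z:a+j(\delta-v)\in Z_v\}
\]
has mean at least $2/Q$. The means of $S-1,\dots,S-Q$ total at least two,
so the means of their pairwise intersections total at least one. Thus
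$S\cap(S-q)$ has mean at least $Q^{-2}$ for some $1\le q<Q$.

Put $b=q(\delta-v)$. For $j\in S\cap(S-q)$, the points $z=a+j(\delta-v)$
are distinct and occur in the sum defining $\rho(v,b)$. Once $N$ is large
they satisfy $|\st((z-x_0)/B)|\le2|j|+N$. Since $K(t)(2+2|t|)^2$ is
bounded, we obtain $\rho(v,b)\ge\gamma$.

Only boundedly many pairs $(v,b)$ satisfy this inequality, and $\delta$ is
determined by $(v,b,q)$.
\end{proof}

The constants in the next lemma do not depend on the number of slower
speeds. This is what makes the induction over dyadic ranges stop.

\begin{lemma}\label{many-lines}
There are $R,\Lambda\in\N$ and $\gamma>0$, depending only on $s$, with the
following property. Let $\delta\in\PP$ be regular, and suppose $\PP$ has
finitely many elements below $\delta$. Then, for most $N$, at least
$\gamma N$ lines with speeds in $[\delta/2,\Lambda\delta]$ cross $x_0$ in
rows $|j|\le6RN$.
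\end{lemma}
\begin{proof}
Choose a line $(i,a)$ as in \eqref{near}, and use \eqref{sparse} with
$B=\lceil\delta/2\rceil$. For $x\in x_0+O(\delta)$ put
$y(x,j)=\st((x-a-j\delta)/\delta)$. If $\|\varphi\|_B<\infty$ and $\psi$
is a Schwartz function, the series
\[
 \langle\varphi,\psi\rangle_N=\sum_{j\in\Z}\ \sum_{x\in x_0+O(\delta)}
 \varphi(x,j)\,\psi(y(x,j))\,K(j/N)
\]
converges absolutely.

Fix a real Schwartz function $\kappa$ with $\widehat\kappa=1$ on $[-2,2]$.
Put $\kappa_N(t)=\kappa(t/N)/N$ and $K_N=K-K*\kappa_N$. The transform of
$K_N$ is supported in $2/N\le|\xi|\le1/2$. For $\theta\in[\frac12,1]$ and
real $y_0$, the function $t\mapsto K_N(y_0-\theta t)K(t/N)$ therefore has
its transform supported in
\[
 \frac1{2N}\le|\xi|\le\frac12+\frac1{2N}.
\]
For $N\ge2$ this set contains no integer, so \eqref{poisson} gives
\begin{equation}\label{orthogonal}
 \sum_{j\in\Z}K_N(y_0-\theta j)K(j/N)=0.
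\end{equation}
Every $v$ in \eqref{sparse} satisfies $0\le v<\delta/2$. Hence
$y(z+jv,j)=y(z,0)-\theta j$ with $\theta=1-\st(v/\delta)\in[\frac12,1]$.
Substitute $x=z+jv$ in the term $g_v(x-jv)$ and sum over $j$ first. By
\eqref{orthogonal}, $\langle V_B,K_N\rangle_N=0$. In other words,
\begin{equation}\label{spread}
 \langle V_B,K\rangle_N=\langle V_B,K*\kappa_N\rangle_N.
\end{equation}

We have $W_B\ge0$, and the line $(i,a)$ gives $W_B\ge1$ at a point with
$y=0$ in every row. As $\varepsilon(i,a)\le1/2$, the left side of
\eqref{spread} is at least $N\widehat K(0)/3$ for most $N$. On the right
side we use
\[
 |K*\kappa_N(y)|\le\frac CN\Bigl(1+\frac{|y|}N\Bigr)^{-2},\qquad
 K(j/N)\le C\Bigl(1+\frac{|j|}N\Bigr)^{-2},
\]
with $C$ absolute. In each row, $e(x+jk)$ has sum at most $s$ over
$x_0+O(\delta)$, so its contribution is bounded independently of $N$.
Consequently there is an absolute $\gamma_1>0$ such that, for most $N$,
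\begin{equation}\label{mass}
 \sum_{j,\,x}W_B(x,j)\Bigl(1+\frac{|y(x,j)|}N\Bigr)^{-2}
 \Bigl(1+\frac{|j|}N\Bigr)^{-2}\ge\gamma_1N^2.
\end{equation}

Since $\|W_B\|_\delta\le2s$, the terms with $\max(|y|,|j|)\ge RN$
contribute at most $C'sN^2/R$ to \eqref{mass}, with $C'$ absolute. Choose
$R=R(s)$ so that this is at most $\gamma_1N^2/2$. Then $W_B$ has sum at
least $\gamma_1N^2/2$ on the region
\[
 |j|\le RN,\qquad |x-a-j\delta|\le RN\delta.
\]
By \eqref{bounds}, the speeds at least $\Lambda\delta$ account for at
most $s(2RN+1)(2RN/\Lambda+2)$ of this sum. For a suitable
$\Lambda=\Lambda(s)$ and large $N$, that is at most $\gamma_1N^2/4$.

The rest comes from lines with speeds in $[\delta/2,\Lambda\delta]$, each
of which has at most $2RN+1$ points in the region. So at least $\gamma N$
such lines meet the region, where $\gamma=\gamma_1/(12R)$. Each of them
is within $2RN\delta+|a-x_0|$ of $x_0$ in some row $|j|\le RN$. Its speed
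is at least $\delta/2$, so for large $N$ it crosses $x_0$ in a row
$|j|\le6RN$.
\end{proof}

\begin{proposition}[Local bound]\label{local-bound}
There is a constant $D_1(s)$ such that, under \eqref{H},
$|\PP(x_0,\Delta)|\le D_1(s)$ for every $x_0\in O(k)$.
\end{proposition}
\begin{proof}
Consider the dyadic ranges $[2^t,2^{t+1})$, $0\le t\in\sZ$, which meet
$\PP$. Only finitely many elements of $\PP$ are below $\Delta$, and all
lie in $O(\Delta)$. These ranges can thus be listed in increasing order
as a finite or ordinary infinite sequence. By induction,
Lemmas~\ref{exceptional} and \ref{one-range} bound the number of elements
of $\PP$ in the first $l$ ranges in terms of $l$ and $s$. In particular,
Lemma~\ref{many-lines} applies to every regular $\delta\in\PP$.

Take $q$ such speeds whose intervals $[\delta/2,\Lambda\delta]$ are
disjoint. The conclusions of Lemma~\ref{many-lines} hold simultaneously
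for most $N$. By \eqref{cross}, $q\gamma N\le s(12RN+1)$, so
$q\le13Rs/\gamma$. The regular speeds in $\PP$ therefore occupy a number
of dyadic ranges bounded in terms of $s$. The exceptional speeds occupy
at most $D_0(s)$ further ranges. So the list has bounded length, and the
proposition follows.
\end{proof}

\section{Persistence and the linear bound}\label{global}

\subsection{Persistence of regular speeds}\label{persist-sec}
We first describe the lines of one speed near an arbitrary position.

\begin{lemma}\label{structure}
There is an integer $M=M(s)$ with the following property. Assume
\eqref{H}, and let $x_0\in O(k)$. On $X=x_0+O(\Delta)$ we can write
\[
 f_\Delta=P-g,\qquad \sum_{x\in X}|g(x)|\le M,
\]
where $P$ is a sum of at most $M$ functions with periods in $O(\Delta)$
and masses at most $M$. If $\Delta$ is regular, then $P(a)>0$ for every
$a\in X$ with $f_\Delta(a)>0$.
\end{lemma}
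\begin{proof}
We may assume $\Delta\in\PP$. By Proposition~\ref{local-bound}, the
elements of $\{0\}\cup\PP$ are $0=v_0<\dots<v_d$ with $d\le D_1(s)$. Write
$\Delta=v_\lambda$. In this proof, ``bounded'' means bounded in terms of
$s$. For $\lambda\le l\le d$ put
\[
 U_l(x,j)=-\sum_{\mu\le l}f_{v_\mu}(x-jv_\mu).
\]
If $l<d$, this is $V_B$ with $B=v_{l+1}$. For $l=d$ we have
\begin{equation}\label{last}
 U_d(x,j)=\sum_{\delta\notin O(\Delta)}f_\delta(x+jk)-e(x+jk).
\end{equation}
Any finitely many points of $X$ lie in an interval shorter than every
speed outside $O(\Delta)$. So \eqref{bounds} shows that $|U_d|$ has sum at
most $2s$ over each whole row. Apply Lemma~\ref{decompose} to each $U_l$,
using whole rows as windows when $l=d$. We obtain
\[
 U_l(x,j)=\sum_{\mu\le l}g_{l,\mu}(x-jv_\mu),
\]
where $\|g_{l,\mu}\|_{v_{l+1}}$ is bounded for $l<d$, and
$\sum_X|g_{d,\mu}|$ is bounded.

Comparing the two expressions for $U_l$ gives
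$\sum_{\mu\le l}(f_{v_\mu}+g_{l,\mu})(x-jv_\mu)=0$. Apply the operators
$\nabla_{(v_\mu,1)}$ for all $\mu\le l$ with $\mu\ne\lambda$. Only the
term $\mu=\lambda$ survives, and so
\[
 Q_l(f_\Delta+g_{l,\lambda})=0,\qquad
 Q_l=\prod_{\mu\le l,\ \mu\ne\lambda}\nabla_{v_\mu-\Delta}.
\]
Put $\varphi_\lambda=f_\Delta+g_{\lambda,\lambda}$, and
$\varphi_l=g_{l,\lambda}-g_{l-1,\lambda}$ for $\lambda<l\le d$. Then
$Q_l\varphi_l=0$ and $\|\varphi_l\|_{v_l}$ is bounded. By
Lemma~\ref{decompose}, $\varphi_l$ is a sum of $l$ functions with bounded
norms $\|\cdot\|_{v_l}$ and with periods $b=|v_\mu-\Delta|\le v_l$.

If $\st(b/\Delta)=0$, such a function is zero, since a nonzero value would
recur infinitely often in one window. Otherwise $b$ consecutive elements
of $X$ represent $X/\Z b$, and the mass is bounded. This proves the first
assertion, with $P=\sum_l\varphi_l$ and $g=g_{d,\lambda}$.

Now let $\Delta$ be regular and $f_\Delta(a)>0$. We have
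\[
 U_d(a+j\Delta,j)=g(a)+\sum_{\mu\ne\lambda}
 g_{d,\mu}\bigl(a+j(\Delta-v_\mu)\bigr).
\]
The last sum is summable in $j$, so $g(a)=\Mean_jU_d(a+j\Delta,j)$. By
\eqref{last} and \eqref{regular}, this is at least $-1/2$. Hence
$P(a)=f_\Delta(a)+g(a)\ge1/2$.
\end{proof}

\begin{proposition}[Persistence]\label{persist}
If $\Delta$ is regular and satisfies \eqref{H}, then $\Delta$ is persistent.
\end{proposition}
\begin{proof}
Choose $a\in O(k)$ with $f_\Delta(a)>0$. Apply Lemma~\ref{structure} at
$x_0=a$, and then Lemma~\ref{restrict}(ii). We obtain a nonzero
$b\in O(\Delta)$ such that $f_\Delta(a+jb)$ has a positive limit as
$j\to\infty$. These values are integers, so they are at least one for all
large $j$.

Let $t\in\sZ$ satisfy $a+tb\in O(k)$. Apply Lemma~\ref{structure} at
$x_0=a+tb$, and then Lemma~\ref{restrict}(i). The sequence
$j\mapsto f_\Delta(a+(t+j)b)$ satisfies the hypothesis of
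Lemma~\ref{rational} with the constant $M'=M^2+M$, which does not depend
on $t$. Therefore
\[
 \alpha(t)=\frac1N\sum_{j=1}^Nf_\Delta\bigl(a+(t+j)b\bigr)
\]
is within $3M'^2/N$ of $\Omega_{M'}$. Also
$|\alpha(t+1)-\alpha(t)|\le s/N$.

The set $\Omega_{M'}$ is closed and contains no irrational number. So some
compact real interval $I\subset(0,1)$ of positive length has positive
distance from it. Fix an ordinary $N$ so large that $3M'^2/N$ is less
than this distance and $s/N$ is less than the length of $I$. Then
$\alpha$ never takes a value in $I$, and cannot pass over $I$ in one step.

For a large ordinary $t_0$ we have $\alpha(t_0)\ge1$. The function $\alpha$
is internal. Induction along the interval of $\sZ$ between $t_0$ and $t$
shows that $\alpha(t)>\max I>0$ whenever $a+tb\in O(k)$. Every
$x_0\in O(k)$ is within $|b|$ of such a point $a+tb$. Hence $f_\Delta$ is
nonzero at some point within $(N+1)|b|$ of $x_0$.
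\end{proof}

\subsection{The number of moduli}
\begin{proof}[Proof of Theorem~\ref{main-moduli}]
Suppose the theorem fails for some $s$. After translations, there are
systems of types $(k_\nu,r_\nu,s)$ which $r_\nu$-cover
$[-\nu k_\nu,\nu k_\nu]$ and have more than $\nu$ distinct moduli. Their
ultraproduct is a limit system with infinitely many speeds. For each
ordinary $l\ge1$ it has an $l$-th smallest positive speed $\Delta_l$.

By Lemma~\ref{count}, at most $s$ progressions miss $(0,k]$, and at most
$s\lceil k/B\rceil$ progressions of speed at least $B$ meet it. If some
$\Delta_l$ were not small, there would thus be only finitely many speeds.
So every $\Delta_l$ is small. By induction on $l$,
Proposition~\ref{persist} shows that every $\Delta_l$ satisfies \eqref{H}.

Take $l=D_0(s)+D_1(s)+2$. At least $D_1(s)+1$ of the speeds
$\Delta_1,\dots,\Delta_{l-1}$ are regular. They are persistent, and hence
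belong to $\PP(0,\Delta_l)$. This contradicts
Proposition~\ref{local-bound}.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Example~\ref{ex:lower}. Suppose the upper bound fails
for some $s$. Then there are systems of types $(k_\nu,r_\nu,s)$ satisfying
\eqref{normal} with $L=\nu k_\nu$. By Theorem~\ref{main-moduli}, their
ultraproduct has finitely many distinct moduli. It satisfies $e(0)<0$,
and $e\ge0$ on
\[
 X=\{x\in O(k):x>0\}.
\]

Call $A_i$ \emph{long} if $m_i\notin O(k)$. A long progression meets $X$
at most once, so it misses $(0,k]$ or $(k,2k]$. By Lemma~\ref{count},
there are at most $2s$ of them. Put
\[
 \varphi=\sum_{A_i\text{ long}}\one_{A_i}-e
        =-\sum_{\delta\in O(k)}f_\delta.
\]
The first expression shows that $\varphi(0)>0$, that $\|\varphi\|_k\le3s$
on $X$, and that $\varphi$ is positive at no more than $2s$ points of $X$.
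The second is a finite sum of functions with periods
$b_1,\dots,b_d\in X$, each at least $k$. Hence
\begin{equation}\label{recurrence}
 \nabla_{b_1}\cdots\nabla_{b_d}\varphi=0\qquad\text{on }\sZ.
\end{equation}

By Lemma~\ref{decompose}, $\varphi=p_1+\dots+p_d$ on $X$, where $p_l$ has
period $b_l$ and $\|p_l\|_k<\infty$. Extend each $p_l$ periodically to
$O(k)$. The extensions have finite mass, and their sum also satisfies the
recurrence \eqref{recurrence}. Evaluated at $0$, this recurrence expresses
the value at $0$ through values at points of $X$. Therefore
\[
 \sum_lp_l(0)=\varphi(0)>0.
\]
Lemma~\ref{restrict}(ii) now gives $b\in X$ such that $\varphi(jb)>0$ for
all large $j$. This is impossible, because $\varphi$ is positive at only
finitely many points of $X$.
\end{proof}

\section{Sharpness and further questions}\label{examples}

\subsection{Examples}
The first example is the standard extremal system behind \eqref{conj}.

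\begin{example}\label{ex:lower}
Take the $k-1$ nonzero classes modulo $k$, together with
\[
 2^{l-1}k+2^lk\Z,\qquad 1\le l\le s+1.
\]
These $k+s$ progressions are disjoint, and their union is the complement
of $2^{s+1}k\Z$. Adding $r-1$ copies of every class modulo $k$ gives a
system of type $(k,r,s)$. It $r$-covers $[1,2^{s+1}k-1]$ but not $0$.
Thus $L_r(k,s)\ge2^{s+1}k$, and the length in
Theorem~\ref{main-disjoint} cannot be reduced.
\end{example}

\begin{example}\label{ex:two}
Let $k$ be odd. Cover the even integers by $(k+1)/2$ classes modulo $k+1$,
and the odd integers by $(k+3)/2$ classes modulo $k+3$. This cover has type
$(k,1,2)$, and every progression has positive speed. The least common
multiple of its moduli is $(k+1)(k+3)/2$. So a fixed surplus does not
bound the number of progressions of modulus greater than $k$, nor does it
give the moduli a common multiple of order $k$.
\end{example}

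\subsection{Further questions}
For each $s$, Theorem~\ref{main} shows that
\[
 C_*(s)=\sup_{k,r\ge1}\frac{L_r(k,s)}k
\]
is finite. Theorem~\ref{main-small} gives $C_*(0)=2$ and $C_*(1)=4$. The
equality $C_*(s)=2^{s+1}$ for all $s$ would prove \eqref{conj} together
with its extension to multiple covers. We have not proved it for any
$s\ge2$.

A more modest goal is a bound for $C_*(s)$ that is exponential in $s$.
Tracking the constants above would not achieve this, since the factor
$2^d$ of Lemma~\ref{decompose} is incurred again in every dyadic range of
speeds. A first step would be to decide whether $D(s)$ and $T(s)$ in
Theorem~\ref{main-moduli} can be taken polynomial in $s$.

\end{document}
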